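\documentclass[12pt]{amsart}
\usepackage{amssymb,amscd,fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\bX}{\mathbb{X}}
\newcommand{\bY}{\mathbb{Y}}
\newcommand{\bM}{\mathbb{M}}
\newcommand{\bG}{\mathbb{G}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cV}{\mathcal{V}}
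\newcommand{\cW}{\mathcal{W}}
\newcommand{\sE}{\mathsf{E}}
\newcommand{\Sky}{\mathrm{Sky}}
\newcommand{\isoto}{\xrightarrow{\sim}}
\DeclareMathOperator{\Qcoh}{Qcoh}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Isom}{Isom}
\DeclareMathOperator{\GL}{GL}

\title{Geometric stacks as tensor stable moduli stacks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the problem of recovering an algebraic stack $\bX$ as a moduli stack of objects of $\Qcoh(\bX)$. Abdelgadir and Chan solved it for quasi-projective Deligne-Mumford stacks in characteristic zero which carry a faithful direct sum of line bundles, a hypothesis that forces the stabilisers to be abelian. We extend their tensor stable moduli stack from line bundles to arbitrary sheaves. We then show that a quasi-compact, quasi-separated algebraic stack over any ring is recovered in this way if and only if its diagonal is affine, and that one sheaf of finite type always suffices. We also determine which vector bundles work and, when the diagonal is finite, which finitely presented sheaves do. Finally, we obtain modular realisations of the derived equivalences given by tilting bundles, with no smoothness, properness or ampleness hypothesis.
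\end{abstract}

\maketitle

\section{Introduction}

A variety is the moduli space of its own skyscraper sheaves. This remark lies behind many reconstruction theorems. Calabrese-Groechenig \cite{CG}, for instance, used it to show that a quasi-compact separated algebraic space is determined by its abelian category of quasi-coherent sheaves, extending a theorem of Gabriel. For stacks this breaks down, since over $\mathbb{C}$ the stack $B\mu_2$ and a pair of points have equivalent categories of sheaves. At the other extreme, Lurie's Tannaka duality \cite{Lur} recovers a quasi-compact stack $\bX$ with affine diagonal from the whole tensor category $(\Qcoh(\bX),\otimes)$. How much of the tensor product must a moduli problem on $\Qcoh(\bX)$ remember in order to return $\bX$?

This is the \emph{tautological moduli problem} of Abdelgadir-Chan \cite{AC}. Building on Chan-Lerner \cite{CL}, they fix line bundles $\cL_1,\ldots,\cL_s$ and form the \emph{tensor stable moduli stack} of skyscraper sheaves $\cS$ with commuting isomorphisms $\cL_i\otimes\cS\simeq\cS$. Their main theorem \cite[Section~5]{AC} identifies it with $\bX$, provided that $\bX$ is a separated quasi-projective Deligne-Mumford stack over an algebraically closed field of characteristic zero whose stabilisers act faithfully on $\bigoplus\cL_i$. Only abelian stabilisers can do so. On the binary icosahedral orbifold $[\mathbb{A}^2/G]$, for example, every line bundle is trivial. For non-abelian quotient orbifolds, Abdelgadir-Segal \cite{AS} describe a heuristic based on presenting the representation category of $G$ by generators and relations, and they carry it out for the quaternion group.

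We show that one relation is enough for all stacks at once. Fix any quasi-coherent sheaf $\cF$ on $\bX$. A \emph{tensor stable family} over a ring $R$ consists of a sheaf $\cS$ on $\bX_R$ which is faithfully flat over $R$, an $R$-module $N$, and an isomorphism
$$\phi\colon\cF\otimes\cS\isoto\cS\otimes_R N$$
whose iterate $\cF\otimes\cF\otimes\cS\to\cS\otimes N\otimes N$ respects the swap of the two factors. We let $\bM^{\cF}$ be the rigidified moduli stack of those families which are \emph{simple} (Definition~\ref{def:simple}). Each point $x\in\bX(R)$ gives a candidate family with $\cS=x_*R$ and $N=x^*\cF$. We say that $\cF$ \emph{recovers} $\bX$ if these families define an isomorphism $\bX\simeq\bM^{\cF}$. Our main result settles which stacks can be recovered.

\begin{theorem}\label{thm:A}
Let $\bX$ be a quasi-compact, quasi-separated algebraic stack over a commutative ring. There is a sheaf $\cF$ which recovers $\bX$ if and only if the diagonal of $\bX$ is affine. In that case $\cF$ can be chosen of finite type.
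\end{theorem}

The stabilisers may thus be non-abelian, wild, infinite or non-reductive, and $\bX$ need not be separated or noetherian. It is essential to allow sheaves which are not locally free. Indeed, a stack with a faithful vector bundle is a global quotient, and there are stacks with affine diagonal which are not \cite{EHKV}. Since $\bM^{\cF}$ is built from the abelian category, the functor $\cF\otimes-$ and the swap on its square, we also obtain a form of Gabriel's theorem for stacks (Corollary~\ref{cor:gabriel}).

We next ask which sheaves work. A vector bundle is \emph{faithful} if the stabilisers act faithfully on its fibres. Definition~\ref{def:faithful} extends this pointwise condition to finitely presented sheaves.

\begin{theorem}\label{thm:B}
Let $\bX$ be a quasi-compact algebraic stack with affine diagonal.
\begin{enumerate}
\item A vector bundle recovers $\bX$ if and only if its frame bundle is a separated algebraic space.
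\item If the diagonal is finite, then a finitely presented sheaf recovers $\bX$ if and only if it is faithful.
\end{enumerate}
\end{theorem}

The moduli problem of \cite{AC} is phrased using finite support and a numerical condition, in place of simplicity. When the diagonal is finite we prove that the two formulations agree. Write $\bM^{\cF}_{\Sky}$ for the moduli stack of tensor stable families of finite length sheaves with $h^0=1$ (Definition~\ref{def:sky}). In the next two theorems the test rings are noetherian.

\begin{theorem}\label{thm:C}
Let $\bX$ be an algebraic stack with finite diagonal, of finite type over a noetherian ring. Then $\bX$ has a faithful coherent sheaf, and $\bM^{\cF}_{\Sky}\simeq\bX$ for every such sheaf $\cF$.
\end{theorem}

This applies to every separated Deligne-Mumford stack of finite type, in any characteristic. The theorem of Abdelgadir-Chan is the case $\cF=\bigoplus\cL_i$ (Remark~\ref{rem:AC}).

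Our last result concerns the modular realisation of derived equivalences. Given a tilting bundle $\cT$, one wants a moduli problem for modules over $\Lambda=\End\cT$ with solution $\bX$ and universal module $\cT^{\vee}$. This was studied for varieties in \cite{BP,Kar} and for weighted projective lines in \cite{AU,CL}. In \cite[Section~6]{AC} it is solved for smooth projective stacks with abelian stabilisers, using line bundles subject to an ampleness condition. We use instead the functor $\Theta$ on $D(\Lambda)$ which corresponds to $\cT^{\vee}\otimes-$, and then no such conditions are needed.

\begin{theorem}\label{thm:D}
Let $\bX$ be an algebraic stack with affine diagonal, of finite type over a field, and let $\cT$ be any tilting bundle on $\bX$. Then $\bX$ is the moduli stack of $\Theta$-stable $\Lambda$-modules of dimension $\operatorname{rank}\cT$, and $\cT^{\vee}$ is the universal module.
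\end{theorem}

Several of our tools are borrowed. Sheaves with isomorphisms like $\phi$ are known as Hecke eigenobjects; see Arkhipov-Gaitsgory \cite{AG} and \cite[Section~21]{Gai}. The use of a single operator with a symmetry condition on its square appears in Frenkel-Gaitsgory-Vilonen \cite{FGV}. Our notion of simplicity is modelled on the pointlike objects of \cite{CG}, and the case $\cF=0$ of Theorem~\ref{thm:B}(1) is a variant of their theorem. The idea of applying a tensor functor to the algebra of a chart is taken from \cite{Lur}. The new point is that simplicity forces the single isomorphism $\phi$ to extend to such a functor, even when $\cF$ is not flat.

\subsubsection*{Notation and conventions}
We work over a commutative ring $k$, and moduli problems are defined on commutative $k$-algebras $R$. Sheaves are quasi-coherent and vector bundles have constant finite rank. We view a sheaf $\cS$ on $\bX_R=\bX\times\Spec R$ as a sheaf on $\bX$ with an action of $R$. In an expression $\cG\otimes\cS\otimes M$, with $\cG$ a sheaf on $\bX$ and $M$ an $R$-module, the first product is over $\cO_{\bX}$ and the second is over $R$. We write $\sigma$ for the swap of two tensor factors and $\Gamma$ for global sections.

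\section{Background: geometric stacks}\label{sec:background}

An algebraic stack is \emph{geometric} if it is quasi-compact and has affine diagonal. Unless we say otherwise, $\bX$ is geometric. We collect here the facts about such stacks that we need.

Any morphism $x\colon\Spec R\to\bX$ is affine. Hence $x_*$ is exact, and it identifies $R$-modules with sheaves of $x_*R$-modules, the inverse being $\Gamma$. We have $x_*M=x_*R\otimes M$. The projection formula gives $x_*R$-linear isomorphisms
$$\pi_{\cG}\colon\cG\otimes x_*M\isoto x_*(M\otimes x^*\cG)=x_*M\otimes x^*\cG .$$
They are natural in $\cG$ and $M$, and $\pi_{\cG\otimes\cH}=(\pi_{\cG}\otimes1)(1\otimes\pi_{\cH})$. If $h\colon\cG\to x_*R$ has adjoint $h^{\sharp}\colon x^*\cG\to R$, then on local sections
\begin{equation}\label{eq:action}
h(g)\,m=(1\otimes h^{\sharp})\,\pi_{\cG}(g\otimes m).
\end{equation}
The relative spectrum of $x_*R$ over $\bX_R$ is the graph of $x$. Thus isomorphisms $x\simeq y$ in $\bX(R)$ correspond bijectively to isomorphisms $x_*R\simeq y_*R$ of $\cO_{\bX_R}$-algebras.

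We use two general theorems. Geometric stacks satisfy fpqc descent \cite[Corollaire~10.7]{LMB}. Every sheaf on a quasi-compact, quasi-separated algebraic stack is the directed union of its subsheaves of finite type \cite{Ryd}.

A \emph{chart} is a faithfully flat morphism of finite presentation $p\colon U=\Spec A\to\bX$. Given a chart, we always write
$$\cA=p_*A,\qquad U\times_{\bX}U=\Spec H .$$
The $\cO_{\bX}$-algebra $\cA$ is faithfully flat and of finite type. A point of $\Spec H$ is a triple $(u,u',g)$ with $g\colon pu\isoto pu'$, and $p^*\cA$ is $H$, viewed as an $A$-module through $u$.

We also need a standard fact about multiplication modules.

\begin{lemma}\label{lem:invertible}
Let $L$ be a faithfully flat $R$-module, each of whose submodules has the form $IL$ for an ideal $I$. Then $L$ is invertible.
\end{lemma}
\begin{proof}
For $l\in L$ write $Rl=I_lL$. Then $(\sum_l I_l)L=L$, so $\sum_l I_l=R$. If $f\in I_l$, then $L_f$ is generated by $l$ and is faithfully flat over $R_f$. It is therefore free of rank one.
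\end{proof}

\section{Faithful sheaves on stacks}

In this section, we introduce two notions of faithfulness and compare them. The first imitates the fact that a faithful representation generates the regular representation.

\begin{definition}
Let $\langle\cF\rangle$ be the smallest class of sheaves which contains $\cO_{\bX}$ and $\cF$, and is closed under arbitrary direct sums, tensor products, quotients and inverses of line bundles. We call $\cF$ \emph{strongly faithful} if $\cA\in\langle\cF\rangle$ for some chart.
\end{definition}

The second notion is pointwise. It only looks at the part of a fibre which is detected by local linear forms on the sheaf.

\begin{definition}\label{def:faithful}
Let $\cF$ be finitely presented, with dual $\cF^{\vee}$. For a geometric point $x$, let $\overline{\cF}_x$ be the image of the natural map $x^*\cF\to(x^*(\cF^{\vee}))^*$. We call $\cF$ \emph{faithful} if, for every $x$, the stabiliser group scheme of $x$ acts on $\overline{\cF}_x$ with trivial kernel.
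\end{definition}

For a vector bundle $\overline{\cF}_x$ is the whole fibre. Faithfulness is preserved by pullback along a representable morphism $f$, because $f$ is injective on stabilisers and $\overline{(f^*\cF)}_y$ surjects onto $\overline{\cF}_{f(y)}$.

Fix a chart and let $F=p^*\cF$. For $v\in F$ and $\lambda\in F^{\vee}=\Hom_A(F,A)$, define the \emph{matrix coefficient} $c_{\lambda,v}\in H$ by
$$c_{\lambda,v}(u,u',g)=\lambda_{u'}(g\cdot v_u).$$
The form $\lambda$ is adjoint to a map $\cF\to\cA$, whose pullback to $U$ is $v\mapsto c_{\lambda,v}$. Similarly, $a\in A$ gives a map $\cO_{\bX}\to\cA$ which pulls back to the function $a(u')$. Hence, if the matrix coefficients generate $H$ as an $A\otimes A$-algebra, then $\cA$ is a quotient of a direct sum of tensor powers $\cF^{\otimes m}$, $m\geq0$.

\begin{proposition}\label{prop:faithful}
Let $\bX$ be a geometric stack.
\begin{enumerate}
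\item There is a strongly faithful sheaf of finite type on $\bX$.
\item A vector bundle whose frame bundle is a separated algebraic space is strongly faithful.
\item Suppose that the diagonal is finite and that $\cF$ is finitely presented and faithful. Then for every chart, $\cA$ is a quotient of a direct sum of tensor powers of $\cF$. In particular, $\cF$ is strongly faithful.
\end{enumerate}
\end{proposition}
\begin{proof}
(1) Choose a subsheaf $\cF\subseteq\cA$ of finite type such that $p^*\cF$ contains a finite set of generators of the $A$-algebra $H$. Then $\bigoplus_m\cF^{\otimes m}\to\cA$ is surjective.

(2) Let $\cV$ be the bundle and $n$ its rank. The hypothesis says that the diagonal of $\bX\to B\GL_n$ is a closed immersion. Hence so is $U\times_{\bX}U\to U\times_{B\GL_n}U$. The target is the scheme of isomorphisms between the two pullbacks of $\cV$ to $U\times U$. Thus $H$ is generated over $A\otimes A$ by the matrix coefficients of $\cV\oplus(\det\cV)^{-1}$. This sheaf lies in $\langle\cV\rangle$ because $\det\cV$ is a quotient of $\cV^{\otimes n}$.

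(3) We show that the matrix coefficients generate $H$. Since $H$ is finite over $A\otimes A$, Nakayama's lemma lets us check this over each geometric point $(u,u')$ of $U\times U$. There the matrix coefficients span the pullbacks of the linear functions under
$$\Isom(pu,pu')\longrightarrow\Hom(\overline{\cF}_{pu},\overline{\cF}_{pu'}).$$
The source is empty or a torsor under the stabiliser, so this is a monomorphism. It is also finite, hence a closed immersion.
\end{proof}

\section{Tensor stable families}\label{sec:families}

In this section, we define the moduli stack $\bM^{\cF}$. The definitions make sense for any sheaf $\cF$ on any algebraic stack.

Given a $k$-algebra $R$ and an $R$-module $N$, let $\sE=\sE(R,N)$ be the following category. An object is a sheaf $\cQ$ on $\bX_R$ with an isomorphism $\phi\colon\cF\otimes\cQ\isoto\cQ\otimes N$. A morphism is a map of sheaves on $\bX_R$ which commutes with $\phi$. Direct sums and cokernels exist in $\sE$ and are computed on the underlying sheaves. By a \emph{surjection} in $\sE$ we mean a morphism which is surjective on sheaves.

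If $\cQ\in\sE$, then $\cG\otimes\cQ\otimes M$ is an object of $\sE$ for every sheaf $\cG$ on $\bX$ and every $R$-module $M$, by means of
$$\cF\otimes\cG\otimes\cQ\otimes M\simeq\cG\otimes\cF\otimes\cQ\otimes M\xrightarrow{1\otimes\phi\otimes1}\cG\otimes\cQ\otimes N\otimes M\simeq\cG\otimes\cQ\otimes M\otimes N .$$
This construction is associative, and functorial in all three variables.

\begin{definition}\label{def:family}
A \emph{tensor stable family} over $R$ is a triple $(\cS,N,\phi)$ with $(\cS,\phi)\in\sE(R,N)$, such that the functor $\cS\otimes_R-$ is exact and faithful and the following diagram commutes.
\begin{equation}\label{eq:symmetry}
\begin{CD}
\cF\otimes\cF\otimes\cS @>{(\phi\otimes1)(1\otimes\phi)}>> \cS\otimes N\otimes N\\
@V{\sigma\otimes1}VV @VV{1\otimes\sigma}V\\
\cF\otimes\cF\otimes\cS @>{(\phi\otimes1)(1\otimes\phi)}>> \cS\otimes N\otimes N
\end{CD}
\end{equation}
An isomorphism of families is a pair of isomorphisms $\cS\simeq\cS'$, $N\simeq N'$ compatible with $\phi$ and $\phi'$.
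\end{definition}

Unwinding the definitions, we see that \eqref{eq:symmetry} commutes exactly when $\phi\colon\cF\otimes\cS\to\cS\otimes N$ is itself a morphism in $\sE$. We will use this repeatedly.

\begin{definition}\label{def:simple}
A tensor stable family is \emph{simple} if, for every $R$-module $M$, the kernel of every surjection $\cS\otimes M\to\cQ$ in $\sE$ is $\cS\otimes M'$ for a submodule $M'\subseteq M$. It is \emph{Schur} if the functor $M\mapsto\cS\otimes M$ from $R$-modules to $\sE$ is fully faithful.
\end{definition}

By faithful flatness, a submodule $M'\subseteq M$ is determined by $\cS\otimes M'$.

\begin{lemma}\label{lem:formal}
Simple families are Schur. Both properties are preserved by base change $R\to R'$. Simplicity may be checked after a faithfully flat base change.
\end{lemma}
\begin{proof}
Let $f\colon\cS\otimes M_1\to\cS\otimes M_2$ be a morphism in $\sE$. The surjection $(f,1)\colon\cS\otimes(M_1\oplus M_2)\to\cS\otimes M_2$ has kernel $\cS\otimes M'$. Put $\overline M=(M_1\oplus M_2)/M'$. The map $M_2\to\overline M$ is an isomorphism, since it becomes one on tensoring with $\cS$. So $f$ is induced by $M_1\to\overline M\simeq M_2$.

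The category $\sE(R',N\otimes R')$ consists of the objects of $\sE(R,N)$ with an action of the $R$-algebra $R'$. A map of modules is $R'$-linear, and a submodule is $R'$-stable, as soon as this holds after tensoring with $\cS$. This gives the second assertion.

Finally, suppose that $R'$ is faithfully flat and that the family is simple over $R'$. If $\cK$ is the kernel of a surjection $\cS\otimes M\to\cQ$, then $\cK\otimes R'=\cS\otimes M''$ for an $R'$-submodule $M''\subseteq M\otimes R'$. The two pullbacks of $M''$ to $R'\otimes R'$ agree after tensoring with $\cS$, so they agree. Thus $M''$ descends to $M'\subseteq M$, and $\cK=\cS\otimes M'$.
\end{proof}

\begin{definition}
The simple families form an fpqc stack $\widetilde{\bM}^{\cF}$. The group $\bG_m$ acts on each family by scaling $\cS$. The \emph{tensor stable moduli stack} $\bM^{\cF}$ is the rigidification of $\widetilde{\bM}^{\cF}$ by this copy of $\bG_m$, in the sense of \cite[Section~5]{ACV}.
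\end{definition}

\begin{example}
Let $k$ be an algebraically closed field, $G\subseteq\GL(V)$ a finite group, $\bX=BG$ and $\cF=V$. Take $R=k$ and $N=k^n$, where $n=\dim V$. After choosing a basis of $V$, we can write $\phi$ as an invertible $n\times n$ matrix of operators on $\cS$. Diagram \eqref{eq:symmetry} says that its entries commute. So $\cS$ is a $G$-equivariant sheaf on $\GL_n$, and it is simple when it is the structure sheaf of a free orbit. Forgetting the basis of $N$ leaves $[G\backslash\GL_n/\GL_n]=BG$.
\end{example}

\section{Solution of the tautological moduli problem}\label{sec:tautological}

In this section, we prove that strongly faithful sheaves recover $\bX$. We fix a sheaf $\cF$ and a chart such that $\cA\in\langle\cF\rangle$.

For $x\in\bX(R)$ and an invertible $R$-module $L$, the \emph{tautological family}
$$\tau(x,L)=(x_*L,\,x^*\cF,\,\pi_{\cF})$$
is tensor stable, and its formation commutes with base change. After a faithfully flat base change we may assume that $L=R$ and that $x$ factors through $U$. In that case $x_*R$ is a quotient of a direct sum of copies of $\cA$, so $x_*R\in\langle\cF\rangle$.

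\begin{lemma}\label{lem:simple}
The family $\tau(x,L)$ is simple.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:formal} we may assume $L=R$ and $x_*R\in\langle\cF\rangle$. Let $x_*M\to\cQ$ be a surjection in $\sE$ with kernel $\cK$. Consider the sheaves $\cG$ for which $\pi_{\cG}$ descends to an isomorphism $\cG\otimes\cQ\simeq\cQ\otimes x^*\cG$. They include $\cO_{\bX}$ and $\cF$. They are closed under direct sums, tensor products and inverses of line bundles, since $\pi$ is compatible with these operations. The condition can be restated as saying that $\pi_{\cG}$ takes the image of $\cG\otimes\cK$ onto the image of $\cK\otimes x^*\cG$. In this form it passes to quotients of $\cG$.

The condition therefore holds for $\cG=x_*R$. By \eqref{eq:action} with $h=\mathrm{id}$, the subsheaf $\cK$ is an $x_*R$-submodule of $x_*M$. Thus $\cK=x_*M'$ for a submodule $M'$.
\end{proof}

\begin{lemma}\label{lem:ff}
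The morphism $\tau\colon\bX\times B\bG_m\to\widetilde{\bM}^{\cF}$ is fully faithful.
\end{lemma}
\begin{proof}
The question is local, so consider an isomorphism $\tau(x,R)\simeq\tau(y,R)$ where $x_*R\in\langle\cF\rangle$. It is determined by its component $f\colon x_*R\to y_*R$. Now $\Gamma(f)$ is a unit of $R$, which accounts for the factor $B\bG_m$, and we may assume that $f(1)=1$. By Section~\ref{sec:background}, it is enough to prove that $f$ is multiplicative.

For any sheaf $\cG$ put
$$f_{\cG}=\pi_{\cG}(1\otimes f)\pi_{\cG}^{-1}\colon x_*R\otimes x^*\cG\to y_*R\otimes y^*\cG,\qquad\alpha_{\cG}=\Gamma(f_{\cG})\colon x^*\cG\to y^*\cG .$$
Consider the sheaves $\cG$ for which $f_{\cG}=f\otimes\alpha$ for some $\alpha$. Since $f(1)=1$, such an $\alpha$ must be the isomorphism $\alpha_{\cG}$. These sheaves include $\cO_{\bX}$ and $\cF$, and are closed under direct sums, tensor products and inverses of line bundles. They are closed under quotients because $f_{\cG}$ and $\alpha_{\cG}$ are natural in $\cG$. So they include $\cG=x_*R$.

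For this $\cG$, let $h\colon x_*R\to x_*R$ be adjoint to $f^{\sharp}\alpha_{\cG}\colon x^*\cG\to y^*\cG\to R$. Using \eqref{eq:action} twice, we find that for local sections $a,b$ of $x_*R$,
$$f(a)f(b)=(1\otimes f^{\sharp})\,\pi_{\cG}(a\otimes f(b))=(f\otimes f^{\sharp}\alpha_{\cG})\,\pi_{\cG}(a\otimes b)=f(h(a)b).$$
Setting $b=1$ gives $h=\mathrm{id}$, so $f$ is multiplicative.
\end{proof}

The next proposition is the main step. Its second case will be used in Section~\ref{sec:tilting}.

\begin{proposition}\label{prop:key}
Let $(\cS,N,\phi)$ be a tensor stable family over $R$. Suppose that either
\begin{enumerate}
\item[(i)] the family is simple, or
\item[(ii)] the family is Schur, and $\cA$ is the cokernel of a map between direct sums of copies of $\cF$.
\end{enumerate}
Then there are a faithfully flat $R$-algebra $R'$, a point $x\in\bX(R')$ and an $R'$-module $L$ such that the family becomes isomorphic to $(x_*L,x^*\cF,\pi_{\cF})$ over $R'$. In case \textup{(i)}, the module $L$ is invertible.
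\end{proposition}
\begin{proof}
In both cases the family is Schur. Call a sheaf $\cG$ on $\bX$ \emph{scalar} if there are an $R$-module $\omega(\cG)$ and an isomorphism
$$\theta_{\cG}\colon\cG\otimes\cS\isoto\cS\otimes\omega(\cG)\quad\text{in }\sE .$$
The sheaf $\cO_{\bX}$ is scalar. By \eqref{eq:symmetry} so is $\cF$, with $\theta_{\cF}=\phi$. The Schur property makes $\omega$ into a $k$-linear functor on scalar sheaves, in the unique way for which $\theta$ is natural. It follows that scalar sheaves are closed under direct sums and cokernels, and that $\omega$ preserves direct sums and surjections. The isomorphisms $(\theta_{\cG}\otimes1)(1\otimes\theta_{\cH})$ show that scalar sheaves are closed under tensor products. They also give natural associative identifications $\omega(\cG\otimes\cH)=\omega(\cG)\otimes\omega(\cH)$, so $\omega$ is monoidal.

\emph{Step 1: $\cA$ is scalar.} This is now clear in case (ii). In case (i) we show that all of $\langle\cF\rangle$ is scalar. If $\cH$ is a quotient of a scalar sheaf $\cG$, then $\cS\otimes\omega(\cG)\simeq\cG\otimes\cS\to\cH\otimes\cS$ is a surjection in $\sE$. So $\cH$ is scalar by simplicity.

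Let $\cL$ be a scalar line bundle and $P=\omega(\cL)$. The functor $\cS\otimes P\otimes-\simeq\cL\otimes\cS\otimes-$ is exact and faithful, so $P$ is faithfully flat. For a submodule $P'\subseteq P$, the surjection
$$\cS\simeq\cL^{-1}\otimes\cS\otimes P\longrightarrow\cL^{-1}\otimes\cS\otimes P/P'$$
has kernel $I\cS$ for an ideal $I$, whence $P'=IP$. Thus $P$ is invertible by Lemma~\ref{lem:invertible}, and $\cL^{-1}\otimes\cS\simeq\cS\otimes P^{-1}$ in $\sE$.

\emph{Step 2: the ring $R'$.} Say that scalar sheaves $\cG,\cH$ \emph{commute} if $\omega$ takes the swap of $\cG\otimes\cH$ to the swap of $\omega(\cG)\otimes\omega(\cH)$. This relation is symmetric, and $\cF$ commutes with itself by \eqref{eq:symmetry}. Fix $\cG$. By naturality, commuting with $\cG$ is inherited by direct sums and by scalar quotients. The identity
$$\sigma_{\cG,\cH\otimes\cH'}=(1\otimes\sigma_{\cG,\cH'})(\sigma_{\cG,\cH}\otimes1)$$
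shows that it is inherited by tensor products. Taking $\cH=\cL$ and $\cH'=\cL^{-1}$, we see that it passes from a line bundle $\cL$ to $\cL^{-1}$ when both are scalar, since $\omega(\cL)$ is then invertible. In either case we conclude first that $\cA$ commutes with $\cF$, and then that $\cA$ commutes with itself.

Hence $R'=\omega(\cA)$ is a commutative $R$-algebra. It is faithfully flat because $\cS\otimes R'\otimes-\simeq\cA\otimes\cS\otimes-$ is exact and faithful. The functor $\omega$ also gives a map of $k$-algebras $A=\Hom(\cO_{\bX},\cA)\to R'$. Let $x$ be the composite $\Spec R'\to U\to\bX$.

\emph{Step 3: the family over $R'$.} Let $(\cS',N',\phi')$ be the base change to $R'$. The isomorphism $\theta_{\cA}\colon\cA\otimes\cS\simeq\cS'$ makes $\cS'$ an $\cA$-module. By naturality of $\theta$, the action is the composite
$$\mu\colon\cA\otimes\cS\otimes R'\xrightarrow{\theta_{\cA}\otimes1}\cS\otimes R'\otimes R'\xrightarrow{1\otimes\mathrm{mult}}\cS\otimes R'.$$
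It is $R'$-linear, and $A$ acts through $A\to R'$. So $\cS'$ is a module over $\cA\otimes_AR'=x_*R'$, that is, $\cS'=x_*L$ for an $R'$-module $L$.

The map $\mu$ is a morphism in $\sE$, which says that $\phi'$ is $\cA$-linear. Hence $\phi'=x_*(\beta)\,\pi_{\cF}$ for an isomorphism $\beta\colon L\otimes_{R'}x^*\cF\to L\otimes_{R'}N'$. It follows that
$$\pi_{\cF}\colon\cF\otimes\cS'\to\cS'\otimes_{R'}x^*\cF$$
is a morphism in $\sE(R',N')$. Indeed, identify $\cF\otimes\cF\otimes\cS'$ with $x_*(L\otimes x^*\cF\otimes x^*\cF)$. Each of the two composites to be compared then applies $\beta$ to $L$ and the first copy of $x^*\cF$, and leaves the second copy alone. So $\phi'\pi_{\cF}^{-1}$ is an isomorphism in $\sE(R',N')$. By the Schur property it equals $1\otimes\alpha$ for an isomorphism $\alpha\colon x^*\cF\to N'$. This identifies $(\cS',N',\phi')$ with $(x_*L,x^*\cF,\pi_{\cF})$.

Finally, $L$ is faithfully flat over $R'$ because $\cS'$ is. For each submodule $L_0$, the map $x_*L\to x_*(L/L_0)$ is a surjection in $\sE(R',N')$. In case (i) this forces $L_0=IL$ for an ideal $I$, so $L$ is invertible by Lemma~\ref{lem:invertible}.
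\end{proof}

\begin{theorem}\label{thm:main}
Let $\cF$ be a strongly faithful sheaf on a geometric stack $\bX$. Then $\tau\colon\bX\times B\bG_m\to\widetilde{\bM}^{\cF}$ is an isomorphism. Consequently $\cF$ recovers $\bX$.
\end{theorem}
\begin{proof}
By Lemmas~\ref{lem:simple} and \ref{lem:ff}, $\tau$ is a fully faithful morphism of fpqc stacks. By Proposition~\ref{prop:key}(i), every simple family lies fpqc locally in its essential image. So $\tau$ is an isomorphism. Rigidifying gives $\bX\simeq\bM^{\cF}$.
\end{proof}

\begin{corollary}\label{cor:gabriel}
Let $\cF,\cG$ be strongly faithful sheaves on geometric stacks $\bX,\bY$. Suppose there are a $k$-linear equivalence $\Psi\colon\Qcoh(\bX)\to\Qcoh(\bY)$ and a natural isomorphism $\Psi(\cF\otimes-)\simeq\cG\otimes\Psi(-)$ whose iterate takes the swap of $\cF\otimes\cF$ to that of $\cG\otimes\cG$. Then there is an isomorphism $f\colon\bX\to\bY$ with $f^*\cG\simeq\cF$.
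\end{corollary}
\begin{proof}
The sheaf $\cS\otimes_RM$ can be defined from a presentation of $M$, so $\Psi$ preserves it. Thus $\Psi$ induces an isomorphism $\bM^{\cF}\simeq\bM^{\cG}$ which does not change the module $N$.
\end{proof}

\begin{remark}
The condition on swaps cannot be dropped. Etingof-Gelaki \cite{EG} give non-isomorphic finite groups whose categories of complex representations are monoidally equivalent. Such an equivalence preserves Frobenius-Perron dimensions, so it matches the two regular representations.
\end{remark}

\section{Necessity of the hypotheses}

We now prove the converse statements in Theorems~\ref{thm:A} and \ref{thm:B}. We start with the conditions on the sheaf.

\begin{proposition}\label{prop:necessary}
Let $\cF$ be a finitely presented sheaf on a geometric stack, and suppose that the tautological family $(\cA,F,\pi_{\cF})$ of a chart is simple. Then $\cF$ is faithful. If $\cF$ is a vector bundle, its frame bundle is a separated algebraic space.
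\end{proposition}
\begin{proof}
Let $J\subseteq H$ be the ideal generated by the functions $a(u')-a(u)$ and $c_{\lambda,v}-\lambda(v)(u)$, for $a\in A$, $v\in F$ and $\lambda\in F^{\vee}$. The fibre of $\Spec H/J$ over a geometric point $u$ of $U$ is the kernel of the action of the stabiliser on $\overline{\cF}_{pu}$. So it suffices to show that the surjection $H/J\to A$ given by the identity section is injective.

Let $E$ be an injective $A$-module. By adjunction, maps $f\colon\cA\to p_*E$ of sheaves on $\bX$ correspond to $A$-linear maps $\delta\colon H\to E$. The map $f$ commutes with the action of $A$ exactly when $\delta$ kills all multiples of the functions $a(u')-a(u)$. Since $F$ is finitely presented and $E$ is injective, $E\otimes F=\Hom_A(F^{\vee},E)$. Hence whether $f$ commutes with $\pi_{\cF}$ can be tested after composing with the maps $1\otimes\lambda\colon E\otimes F\to E$. By \eqref{eq:action} the resulting condition is
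$$\delta(c_{\lambda,v}h)=\lambda(v)\delta(h)\quad\text{for all }\lambda,\ v\text{ and }h\in H.$$
Thus $\Hom_{\sE}(\cA,\cA\otimes_AE)=\Hom_A(H/J,E)$. The Schur property says that $\Hom_A(A,E)\to\Hom_A(H/J,E)$ is bijective. As this holds for all injective $E$, we get $H/J=A$.

Now let $\cF$ be a vector bundle of rank $n$. The stack $Q=\bX\times_{B\GL_n}U$ parametrises isomorphisms from $\cF$ to $F$ over $\bX_A$. It is the relative spectrum of an algebra $\cB$, and the universal isomorphism makes $\cB$ an object of $\sE(A,F)$. The graph $U\to Q$ of $p$ gives a morphism $\cB\to\cA$ in $\sE$. Applying simplicity to its cokernel shows that its image is $p_*I$ for an ideal $I\subseteq A$. The image contains $1$, so $I=A$ and $U\to Q$ is a closed immersion. This morphism is a faithfully flat base change of the diagonal of $\bX\to B\GL_n$. So that diagonal is a closed immersion, as required.
\end{proof}

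\begin{proposition}\label{prop:affine}
Let $\bX$ be a quasi-compact, quasi-separated algebraic stack. If some sheaf recovers $\bX$, then the diagonal of $\bX$ is affine.
\end{proposition}
\begin{proof}
Let $p\colon U=\Spec A\to\bX$ be a smooth cover. Put $G=U\times_{\bX}U$ and $H=\Gamma(G,\cO_G)$. Since the tautological families define a morphism of stacks, they commute with base change. Base change to the square-zero extension $A\oplus M$ gives $p_*M=p_*A\otimes_AM$ for every $A$-module $M$. In particular $p_*$ is exact. By flat base change we also get $\Gamma(G,\mathrm{pr}_2^*M)=H\otimes_AM$.

It follows that, for every sheaf $\cG$ on $\bX$, the descent isomorphism $\mathrm{pr}_1^*p^*\cG\to\mathrm{pr}_2^*p^*\cG$ is the pullback of a map of $H$-modules. Consider two $R$-points of $G$ with the same image in $\Spec H$. They are isomorphisms between the same points $x,y\in\bX(R)$, and they induce the same isomorphism of functors $x^*\simeq y^*$. They therefore induce the same isomorphism of right adjoints, and the same isomorphism of tautological families. By hypothesis they are equal.

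So $G\to\Spec H$ is a monomorphism of finite type, and it is quasi-affine by Zariski's main theorem. Hence $\bX$ has quasi-affine diagonal. For quasi-compact morphisms to such a stack, exactness of push forward is stable under base change \cite[Proposition~3.10]{Alp}. Thus $\Gamma(G,-)$ is exact, and $G$ is affine by Serre's criterion.
\end{proof}

Theorems~\ref{thm:A} and \ref{thm:B} now follow. Sufficiency is given by Proposition~\ref{prop:faithful} and Theorem~\ref{thm:main}, and necessity by Propositions~\ref{prop:necessary} and \ref{prop:affine}.

\begin{remark}
Suppose that the diagonal is affine but not finite, and that $\cF$ is finitely presented but not locally free. We have shown that strong faithfulness is sufficient for $\cF$ to recover $\bX$ and that faithfulness is necessary. We do not have an exact criterion in this case.
\end{remark}

\section{Skyscraper sheaves on separated stacks}

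In this section, we replace simplicity by a numerical condition and prove Theorem~\ref{thm:C}. We assume that $k$ and all test rings are noetherian, and that $\bX$ is of finite type with finite diagonal.

\begin{definition}\label{def:sky}
A \emph{family of skyscraper sheaves} over $R$ is a coherent sheaf $\cS$ on $\bX_R$ which is flat over $R$, has proper and quasi-finite support over $R$, and satisfies $\dim_{\kappa}\Gamma(\cS\otimes\kappa)=1$ for every residue field $\kappa$ of $R$. We let $\bM^{\cF}_{\Sky}$ be the rigidified moduli stack of tensor stable families $(\cS,N,\phi)$ in which $\cS$ is a family of skyscraper sheaves.
\end{definition}

When the stabilisers are wild, $\Gamma$ is not exact on sheaves of finite length. Most of the next proof is concerned with getting around this.

\begin{proposition}\label{prop:sky}
Let $\cF$ be a faithful coherent sheaf. A tensor stable family $(\cS,N,\phi)$ is simple if and only if $\cS$ is a family of skyscraper sheaves.
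\end{proposition}
\begin{proof}
A simple family has $\cS=x_*L$ by Theorem~\ref{thm:main}. This is a family of skyscraper sheaves because the graph of $x$ is finite. For the converse, let $\bY\subseteq\bX_R$ be the scheme-theoretic support of $\cS$. In the first three steps we assume that $R$ is a henselian local ring, with residue field $\kappa$.

\emph{Step 1: a projective sheaf on $\bY$.} A quasi-compact stack with finite diagonal has a quasi-finite chart \cite[Tag~06MF]{Stacks}. Choose one, $q\colon V\to\bY$. Since $R$ is henselian, $V$ has an open and closed subscheme which is finite over $R$ and contains the closed fibre. Its image in $\bY$ is open and contains the closed fibre, so it is all of $\bY$ by properness. We may thus assume that $V$ is finite over $R$. Then $q$ is finite and faithfully flat.

Let $\cW=(q_*\cO_V)^{\vee}$, a locally free sheaf on $\bY$ of everywhere positive rank. It is a $q_*\cO_V$-module, so the functor $\Gamma(\cW\otimes-)$ is exact and faithful on $\Qcoh(\bY)$. For the same reason $\cW$ is a quotient of a direct sum of copies of $q_*\cO_V$. Apply Proposition~\ref{prop:faithful}(3) to the $R$-stack $\bY$ and the faithful sheaf $\cF|_{\bY}$. We find that $\cW$ is a quotient of $\cP|_{\bY}$ for some $\cP=\bigoplus_i\cF^{\otimes m_i}$. Now $\Hom(\cW,-)=\Gamma(V,q^*-)$ is exact, so $\cW$ is the image of an idempotent endomorphism $e$ of $\cP|_{\bY}$.

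Put $P=\bigoplus_iN^{\otimes m_i}$. Iterating $\phi$ gives isomorphisms $\phi_{\cP}\colon\cP\otimes\cQ\to\cQ\otimes P$, natural in $\cQ\in\sE$. For $\cQ=\cS$ this is a morphism in $\sE$, by \eqref{eq:symmetry}.

\emph{Step 2: a criterion for simplicity.} We show that the family is simple if there is a section $s\in\Gamma(\cS)$ such that
\begin{equation}\label{eq:rankone}
M\to\Gamma(\cS\otimes M),\quad m\mapsto s\otimes m,\quad\text{is bijective for every $R$-module $M$.}
\end{equation}
Let $f\colon\cS\otimes M\to\cQ$ be a morphism in $\sE$, with $\cQ$ a sheaf on $\bY$. Suppose that $\Gamma(f)=0$. Applying \eqref{eq:rankone} to $M\otimes P$ gives $\Gamma(f\otimes1_P)=0$. Hence $\Gamma(1_{\cP}\otimes f)=0$, so $\Gamma(1_{\cW}\otimes f)=0$, so $f=0$. Together with \eqref{eq:rankone}, this shows that the family is Schur.

Consequently $\phi_{\cP}$ takes the endomorphism $e\otimes1$ of $\cP\otimes\cS$ to $1\otimes e'$, for an idempotent $e'$ of $P$. Let $W=e'P$. Then $\cW\otimes\cS\simeq\cS\otimes W$, so $W$ is flat.

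Now let $f\colon\cS\otimes M\to\cQ$ be a surjection in $\sE$. By the above, $f$ kills $\cS\otimes\ker\Gamma(f)$. After dividing out, we may assume that $\Gamma(f)$ is injective, and we must prove that $f$ is injective. The map $\phi_{\cP}$ intertwines $e$ and $e'$ for the object $\cS\otimes M$, and hence for its quotient $\cQ$. It thus identifies $\Gamma(1_{\cW}\otimes f)$ with $\Gamma(f\otimes1_W)$. As $W$ is flat, this is the injective map $\Gamma(f)\otimes1_W$. So $f$ is injective.

\emph{Step 3: proof of \eqref{eq:rankone}.} Over a field, \eqref{eq:rankone} is our hypothesis. So Step~2 and Theorem~\ref{thm:main} give $\cS\otimes\kappa\simeq x_*\kappa$ for a $\kappa$-point $x$, which necessarily factors through $\bY$. Let $C^{\bullet}$ be the \v{C}ech complex of $\cS$ for the cover $V\to\bY$. Its terms are finite free $R$-modules, and $H^0(C^{\bullet}\otimes M)=\Gamma(\cS\otimes M)$. The complex $C^{\bullet}\otimes\kappa$ is the \v{C}ech complex of the structure sheaf for the cover $V\times_{\bY}\Spec\kappa\to\Spec\kappa$. It therefore has $H^0=\kappa$ and $H^1=0$. Since $R$ is local, removing split exact summands from $C^0\to C^1\to C^2$ leaves a complex which begins $R\to0$. This gives \eqref{eq:rankone}.

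\emph{Step 4: general $R$.} The module $L=\Gamma(\cS)$ is finitely generated, since proper push forward preserves coherence \cite{Ols}. The functor $\Gamma$ commutes with flat base change, in particular with base change to the henselisations of $R$. So Step~3 shows that $L$ is invertible and that $\Gamma(\cS\otimes M)=L\otimes M$. Let $\cK$ be the kernel of a surjection $\cS\otimes M\to\cQ$ in $\sE$, and define $M'\subseteq M$ by $L\otimes M'=\Gamma(\cK)$. The equality $\cK=\cS\otimes M'$ holds over every henselisation of $R$, so it holds over $R$.
\end{proof}

Faithful coherent sheaves exist by Theorems~\ref{thm:A} and \ref{thm:B}(2). For any such sheaf, Proposition~\ref{prop:sky} gives $\bM^{\cF}_{\Sky}=\bM^{\cF}\simeq\bX$. This proves Theorem~\ref{thm:C}.

\begin{remark}\label{rem:AC}
In the setting of \cite[Section~5]{AC}, take $\cF=\bigoplus\cL_i$. The isomorphisms $\cL_i\otimes\cS\simeq\cS\otimes N_i$ considered there add up to an isomorphism $\phi$ with $N=\bigoplus N_i$, and their commutativity condition is \eqref{eq:symmetry}. As noted at the start of their proof, their rank conditions imply $h^0=1$. So by Theorem~\ref{thm:C} each of their families is tautological. The decomposition of $N$ is determined by $\phi$, so it is not extra data. This recovers their theorem.
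\end{remark}

\section{Tensor stable modules over tilting algebras}\label{sec:tilting}

In this section, we transfer the moduli problem across a derived equivalence and prove Theorem~\ref{thm:D}. Here $k$ is a field, $\bX$ is geometric and of finite type, and test rings are noetherian.

Let $\cT$ be a \emph{tilting bundle} of rank $r\geq1$. By this we mean a vector bundle which is a compact generator of $D_{\mathrm{qc}}(\bX)$ and has $\Ext^i(\cT,\cT)=0$ for $i>0$. The algebra $\Lambda=\End\cT$ need not be finite dimensional. For every $R$, derived Morita theory \cite{Kel} gives an equivalence
$$\Phi=\RHom(\cT,-)\colon D_{\mathrm{qc}}(\bX_R)\to D(\Lambda\otimes R)$$
with inverse $-\otimes^L_{\Lambda}\cT$. Put $\cV=\cT^{\vee}$. The functor $\cV\otimes-$ corresponds under $\Phi$ to
$$\Theta=-\otimes^L_{\Lambda}\RHom(\cT,\cV\otimes\cT),$$
and the swap of $\cV\otimes\cV$ gives an involution $\sigma$ of $\Theta^2$.

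\begin{definition}
A \emph{family of $\Theta$-stable modules of dimension $r$} over $R$ is a triple $(M,N,\phi)$ as follows. Here $M$ is a right $\Lambda\otimes R$-module and $N$ is an $R$-module, both locally free of rank $r$ over $R$. The map $\phi\colon\Theta M\to M\otimes N$ is an isomorphism in $D(\Lambda\otimes R)$ such that $(\phi\otimes1)\,\Theta(\phi)\colon\Theta^2M\to M\otimes N\otimes N$ commutes with $\sigma$. We write $\bM^{\Theta}_r$ for the rigidified moduli stack of these families.
\end{definition}

\begin{lemma}\label{lem:resolution}
For any chart there is a resolution $\cdots\to\cV_1\to\cV_0\to\cA\to0$ in which each $\cV_j$ is a direct sum of copies of $\cV$. In particular, $\cV$ is strongly faithful.
\end{lemma}
\begin{proof}
The tensor product of a compact object with a vector bundle is compact. So $\cV$ is compact, being a summand of $\cV\otimes\cT\otimes\cV$. It therefore lies in the thick subcategory generated by $\cT$. Dualising, $\cT$ lies in the thick subcategory generated by $\cV$. Hence $\cV$ is also a tilting bundle. Now $\RHom(\cV,\cA)=\Gamma(U,p^*\cT)$ is concentrated in degree zero. A free resolution of this $\End(\cV)$-module gives the required resolution of $\cA$.
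\end{proof}

\begin{theorem}
The functor $\Phi$ induces an isomorphism $\bM^{\cV}\simeq\bM^{\Theta}_r$. Hence $\bX\simeq\bM^{\Theta}_r$, with universal module $\cT^{\vee}$.
\end{theorem}
\begin{proof}
By Theorem~\ref{thm:main} and Lemma~\ref{lem:resolution}, the simple families for $\cV$ are the tautological ones. We have $\Phi(x_*L)=L\otimes x^*\cT^{\vee}$, so $\Phi$ takes them to families of $\Theta$-stable modules. This functor is fully faithful because $\Phi$ is an equivalence. It remains to take a family $(M,N,\phi)$ over $R$ and show that $\cS=M\otimes^L_{\Lambda}\cT$ is a simple family. At the outset, $\cS$ is only a complex in degrees $\leq0$ with an isomorphism $\phi\colon\cV\otimes\cS\to\cS\otimes N$ satisfying \eqref{eq:symmetry}.

\emph{Step 1: the Schur property.} For an $R$-module $E$ put $\cS_E=\cS\otimes^L_RE$. Taking sections of $\phi$ gives
$$M\otimes E=\Phi(\cS_E)\simeq R\Gamma(\cS_E)\otimes N .$$
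Since $M$ and $N$ are locally free of the same rank, $L=R\Gamma(\cS)$ is an invertible module in degree zero, and $R\Gamma(\cS_E)=L\otimes E$. If $f\colon\cS_E\to\cS_{E'}$ commutes with $\phi$, then the module map $\Phi(f)$ is identified with $R\Gamma(f)\otimes1_N$. So $f$ is determined by $R\Gamma(f)$. Hence $f=1\otimes h$ for a unique $h\colon E\to E'$.

\emph{Step 2: if $R$ is a field, then $\cS$ is a sheaf.} Let $a\in\End\cV$. By \eqref{eq:symmetry}, the endomorphism $\phi(a\otimes1)\phi^{-1}$ of $\cS\otimes N$ commutes with $\phi$. By Step~1 it equals $1\otimes a_N$ for a unique $a_N\in\End N$. The differentials of $\cV_{\bullet}$ are matrices over $\End\cV$. Replacing $\cV$ by $N$ and each entry $a$ by $a_N$ gives a complex $N_{\bullet}$ of vector spaces.

Let $\cH$ be a non-zero cohomology sheaf of $\cS$. Then $\phi$ induces an isomorphism of complexes $\cV_{\bullet}\otimes\cH\simeq\cH\otimes N_{\bullet}$. The left side has no higher homology, because $\cV_{\bullet}$ is a flat resolution of the flat sheaf $\cA$. So $H_j(N_{\bullet})=0$ for $j\neq0$.

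The triangulated functor $\Phi(-\otimes^L\cS)$ preserves direct sums. It sends $\cV_j$ to the module $M\otimes N_j$ in degree zero, compatibly with the differentials. Since $\cA$ is the homotopy colimit of the brutal truncations of $\cV_{\bullet}$, we obtain
$$H^{-j}\Phi(\cA\otimes\cS)=M\otimes H_j(N_{\bullet}).$$
On the other hand $\Phi(\cA\otimes\cS)=R\Gamma(U_R,p^*(\cV\otimes\cS))$. As $U_R$ is an affine flat cover of $\bX_R$, we conclude that $\cS$ is concentrated in degree zero.

\emph{Step 3: in general, $\cS$ is a flat sheaf.} Consider the $R$-modules $E$ for which $\cS_E$ has no cohomology in negative degrees. They are closed under extensions and directed unions, and they include all residue fields $\kappa(\mathfrak p)$ by Step~2. Suppose that they include $R/\mathfrak q$ for every prime $\mathfrak q\supsetneq\mathfrak p$. Then they include the cokernel of $R/\mathfrak p\to\kappa(\mathfrak p)$, and so they include $R/\mathfrak p$ by the long exact sequence. By noetherian induction they include every $R/\mathfrak p$, and hence every module. Thus $\cS$ is a sheaf which is flat over $R$. It is faithfully flat because $M$ is.

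We now know that $(\cS,N,\phi)$ is a Schur family. By Lemma~\ref{lem:resolution} and Proposition~\ref{prop:key}(ii), it becomes $(x_*L',x^*\cV,\pi_{\cV})$ over a faithfully flat $R$-algebra $R'$. Here $L'=\Gamma(\cS\otimes R')=L\otimes R'$ is invertible. So the family is simple by Lemmas~\ref{lem:simple} and \ref{lem:formal}.
\end{proof}

\section{An example: orbifolds}

We end with a class of stacks for which there is a canonical choice of $\cF$. Let $k$ be a field of characteristic zero. Let $\bX$ be a connected, smooth, separated Deligne-Mumford stack of finite type with trivial generic stabiliser. The action of a stabiliser on the formal neighbourhood of its point can be linearised. An element which acts trivially on the cotangent space thus acts trivially on the formal neighbourhood, and so is the identity. Hence $\Omega_{\bX}$ is faithful, and Theorem~\ref{thm:C} gives the following.

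\begin{corollary}
Every such orbifold satisfies $\bX\simeq\bM^{\Omega_{\bX}}_{\Sky}$.
\end{corollary}

For curves, $\Omega_{\bX}$ is the canonical bundle and the moduli problem is the Serre stable one of \cite{CL}. For $\bX=[V/G]$ with $G\subseteq\GL(V)$ any finite group, it can be written out directly. One takes a finite dimensional $G$-equivariant $k[V]$-module $\cS$ with $\dim\cS^G=1$, a vector space $N$, and an isomorphism $V^*\otimes\cS\simeq\cS\otimes N$ of equivariant modules whose matrix entries commute. The rigidified moduli stack of these data is $[V/G]$. This includes the Kleinian orbifolds of types $D$ and $E$.

\begin{thebibliography}{99}

\bibitem{AC} T. Abdelgadir and D. Chan, \emph{Tensor stable moduli stacks and refined representations of quivers}, arXiv:1907.07070.

\bibitem{AS} T. Abdelgadir and E. Segal, \emph{The McKay correspondence in type $D_4$ via VGIT}, arXiv:2402.05763.

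\bibitem{AU} T. Abdelgadir and K. Ueda, \emph{Weighted projective lines as fine moduli spaces of quiver representations}, Comm. Algebra \textbf{43} (2015), 636--649.

\bibitem{ACV} D. Abramovich, A. Corti and A. Vistoli, \emph{Twisted bundles and admissible covers}, Comm. Algebra \textbf{31} (2003), 3547--3618.

\bibitem{Alp} J. Alper, \emph{Good moduli spaces for Artin stacks}, Ann. Inst. Fourier (Grenoble) \textbf{63} (2013), 2349--2402.

\bibitem{AG} S. Arkhipov and D. Gaitsgory, \emph{Another realization of the category of modules over the small quantum group}, Adv. Math. \textbf{173} (2003), 114--143.

\bibitem{BP} A. Bergman and N. J. Proudfoot, \emph{Moduli spaces for Bondal quivers}, Pacific J. Math. \textbf{237} (2008), 201--221.

\bibitem{CG} J. Calabrese and M. Groechenig, \emph{Moduli problems in abelian categories and the reconstruction theorem}, Algebr. Geom. \textbf{2} (2015), 1--18.

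\bibitem{CL} D. Chan and B. Lerner, \emph{Moduli stacks of Serre stable representations in tilting theory}, Adv. Math. \textbf{312} (2017), 588--635.

\bibitem{EHKV} D. Edidin, B. Hassett, A. Kresch and A. Vistoli, \emph{Brauer groups and quotient stacks}, Amer. J. Math. \textbf{123} (2001), 761--777.

\bibitem{EG} P. Etingof and S. Gelaki, \emph{Isocategorical groups}, Internat. Math. Res. Notices (2001), no.~2, 59--76.

\bibitem{FGV} E. Frenkel, D. Gaitsgory and K. Vilonen, \emph{On the geometric Langlands conjecture}, J. Amer. Math. Soc. \textbf{15} (2002), 367--417.

\bibitem{Gai} D. Gaitsgory, \emph{The notion of category over an algebraic stack}, arXiv:math/0507192.

\bibitem{Kar} J. Karmazyn, \emph{Quiver GIT for varieties with tilting bundles}, Manuscripta Math. \textbf{154} (2017), 91--128.

\bibitem{Kel} B. Keller, \emph{Deriving DG categories}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{27} (1994), 63--102.

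\bibitem{LMB} G. Laumon and L. Moret-Bailly, \emph{Champs alg\'ebriques}, Springer-Verlag, Berlin, 2000.

\bibitem{Lur} J. Lurie, \emph{Tannaka duality for geometric stacks}, arXiv:math/0412266.

\bibitem{Ols} M. Olsson, \emph{On proper coverings of Artin stacks}, Adv. Math. \textbf{198} (2005), 93--106.

\bibitem{Ryd} D. Rydh, \emph{Approximation of sheaves on algebraic stacks}, Int. Math. Res. Not. IMRN (2016), no.~3, 717--737.

\bibitem{Stacks} The Stacks Project Authors, \emph{The Stacks Project}, \texttt{https://stacks.math.columbia.edu}.

\end{thebibliography}

\end{document}
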